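# On sumsets with arbitrary restrictions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $A,B\subseteq\mathbb F_p$ and $R\subseteq A\times B$, let $A+_RB$ be the set of sums $a+b$ with $(a,b)\in(A\times B)\setminus R$. Lev conjectured in 2000 that the Erdős–Heilbronn bound $|A|+|B|-3$ holds for an arbitrary matching $R$ whenever $|A|+|B|\le p$. We show that this fails for every prime $p\ge379$, and that the correct inequality is
$$|A+_RB|\ge\min\{|A|+|B|-3,\ p-C\log(2\min\{|A|,|B|\})\},$$
which is best possible apart from the absolute constant $C$. We also treat all restrictions of bounded degree. For three or more summands the logarithm disappears, and we obtain a form of the Dias da Silva–Hamidoune theorem for arbitrary restrictions.

## 1. Introduction

A *restriction* between sets $A$ and $B$ is a set $R\subseteq A\times B$ of forbidden pairs. It has *degree at most* $m$ if each element of $A$, and each element of $B$, belongs to at most $m$ of these pairs. For $m=1$ it is a *matching*. For subsets $A,B$ of an abelian group we put
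$$A+_RB=\{a+b:\ a\in A,\ b\in B,\ (a,b)\notin R\}.$$
Throughout, $m$ is a positive integer and $p$ is a prime.

For nonempty subsets of $\mathbb F_p$, the main earlier estimates related to this paper are as follows.

(i) (Cauchy–Davenport; see [TV]) $|A+B|\ge\min\{p,|A|+|B|-1\}$.

(ii) (Dias da Silva and Hamidoune [DH]; see also [ANR]) A set of cardinality $k$ has at least $\min\{p,nk-n^2+1\}$ sums of $n$ distinct elements. The case $n=2$ was the Erdős–Heilbronn conjecture.

(iii) (Sun and Yeh [SY], following Hou and Sun [HS]) If $|A_i|=k-n+i$, $|S_{ij}|<2m$ and $p>\max\{mn,(k-1-m(n-1))n\}$, then
$$|\{a_1+\cdots+a_n:\ a_i\in A_i,\ a_i-a_j\notin S_{ij}\text{ for }i<j\}|\ge(k-1-m(n-1))n+1.$$

(iv) (Lev [L]) If $R$ is any matching, then $|A+_RB|\ge\min\{p,|A|+|B|\}-O(\sqrt p)$.

(v) (Ouyang [O]) If $R$ is any matching, $|A|+|B|\le(1-\varepsilon)p$, and $p$ is large in terms of $\varepsilon>0$, then $|A+_RB|\ge|A|+|B|-3$. Restrictions of bounded degree are also treated in [O].

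Results (ii) and (iii), like the others surveyed in [SY], need the restriction to be given by a polynomial with a suitable nonzero coefficient. Results (iv) and (v) concern the question of whether such algebraic structure is needed at all. The central case of that question is the following.

**Lev's Conjecture** ([L]). *If $A,B\subseteq\mathbb F_p$ are nonempty, $|A|+|B|\le p$ and $R$ is a matching, then $|A+_RB|\ge|A|+|B|-3$.*

Our first two theorems disprove the conjecture and determine, up to a constant factor, how close to $p$ its conclusion remains valid.

**Theorem 1.1.** *Let $A,B\subseteq\mathbb F_p$ with $|A|\ge|B|\ge1$, and let $R\subseteq A\times B$ have degree at most $m$. Then*
$$|A+_RB|\ge\min\{|A|+|B|-2m-1,\ p-Cm\log(2|B|)\},\tag{1.1}$$
*where $C$ depends only on $m$. Moreover, there is an absolute constant $C_0$ such that we may take $C=C_0$ whenever $|B|\ge C_0m$.*

**Theorem 1.2.** *Let $l$ be an integer with $2m\le l\le p/2$. There are $A,B\subseteq\mathbb F_p$ with $|A|=p-l+1$ and $|B|=l$, and a restriction $R$ of degree at most $m$, such that*
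$$|A+_RB|<p-m\log_9\frac{l}{2m}.$$
*Also, for every prime $p\ge379$ there are nonempty $A,B\subseteq\mathbb F_p$ and a matching $R$ with $|A|+|B|=p$ and $|A+_RB|\le p-4$.*

*Remark* 1.1. Thus the term $m\log(2|B|)$ in (1.1) has the right order in both $m$ and $|B|$ when $4m^2\le|B|\le p/2$. The ternary pattern behind Theorem 1.2 is essentially the one used by García-Marco and Knauer [GK] to find large induced matchings in Cayley graphs of dihedral groups. Periodic examples in $\mathbb F_p$ with at most three missing sums appear in [L] and [O].

The logarithmic loss is peculiar to two summands.

**Theorem 1.3.** *Let $n\ge3$, and let $A_1,\ldots,A_n\subseteq\mathbb F_p$ have cardinality $k$. For $1\le i<j\le n$ let $R_{ij}\subseteq A_i\times A_j$ have degree at most $m$. Then*
$$\begin{aligned}&|\{a_1+\cdots+a_n:\ a_i\in A_i,\ (a_i,a_j)\notin R_{ij}\text{ for }i<j\}|\\&\qquad\ge\min\{(k-1-m(n-1))n+1,\ p-C\},\end{aligned}\tag{1.2}$$
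*where $C$ depends only on $m$ and $n$.*

*Remark* 1.2. For $m=1$, Theorem 1.3 says that (ii) remains true, with $p-C$ in place of $p$, when the conditions $a_i\ne a_j$ are replaced by arbitrary matchings. The first terms in (1.1) and (1.2) are attained. Indeed, suppose that $m\mid k$ and $mn\le k\le p/n$, take $A_i=\{0,\ldots,k-1\}$, and forbid $\lfloor a_i/m\rfloor=\lfloor a_j/m\rfloor$. In particular, the larger degree permitted in (iii) is not available for general restrictions.

Part of our argument works in every finite abelian group.

**Theorem 1.4.** *Let $A,B$ be subsets of a finite abelian group $G$ with $|A|+|B|>|G|$, and let $R\subseteq A\times B$ have degree at most $m$. Then*
$$|A+_RB|>|G|-2^{15}m\log(2|B|).$$

**Corollary 1.1.** *In a Cayley graph of degree $d\ge1$ on a finite abelian group $G$, any set $U$ of more than $|G|/2$ vertices induces a subgraph of maximum degree greater than $2^{-15}d/\log(2|G|)$.*

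*Proof.* Apply Theorem 1.4 to $A=U$ and $B=-U$, forbidding the pairs whose sum lies in the connection set. ∎

*Remark* 1.3. Extending Huang's sensitivity theorem [H], Potechin and Tsang [PT] obtained the lower bound $\sqrt{d/2}$. Corollary 1.1 is stronger once $d$ exceeds a constant times $\log^2|G|$.

Section 2 contains our main tool, Theorem 2.1, together with a stability result. The four theorems are proved in Section 3. As in [O], the last step is a passage to the integers. The constants in Theorems 1.1 and 1.3 come from the triangle removal lemma, and we do not compute them.

## 2. Relations among translates of certain sets

For a subset $U$ of a finite abelian group $G$ and $t\in G$, put
$$\phi_U(t)=|\{u\in U:\ u+t\notin U\}|.$$
Then $\phi_U(-t)=\phi_U(t)$ and $\phi_U(s+t)\le\phi_U(s)+\phi_U(t)$. For a character $\chi$ of $G$, set
$$\gamma_t(\chi)=1-\operatorname{Re}\chi(t),\qquad \mu_U(\chi)=\frac1{|G|}\Big|\sum_{u\in U}\chi(u)\Big|^2.$$
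By orthogonality,
$$\sum_\chi\mu_U(\chi)=|U|,\qquad\sum_\chi\mu_U(\chi)\gamma_t(\chi)=\phi_U(t).\tag{2.1}$$

**Lemma 2.1.** *Let $F,B$ be nonempty subsets of $G$, let $d=|F|$, and let $L>0$. There is a set $H\subseteq F$ with*
$$|F\setminus H|\le16L\log|B|+\frac{16}{d|B|}\sum_{g,h\in F}\phi_B(g-h)\tag{2.2}$$
*such that, for all $f\in H$ and $U\subseteq G$,*
$$\sum_{h\in H}\phi_U(f-h)\le\frac d4|U|+\frac2L\sum_{g,h\in H}\phi_U(g-h).\tag{2.3}$$

*Proof.* For $H\subseteq F$ define
$$Q_H(\chi)=\sum_{g,h\in H}\gamma_{g-h}(\chi),\qquad w_H(\chi)=e^{-Q_H(\chi)/(Ld)},\qquad Z(H)=\frac1{|G|}\sum_\chi w_H(\chi).$$
Clearly $Z(H)\le1$. Since $\mu_B(\chi)\le|B|^2/|G|$, Jensen's inequality and (2.1) give
$$Z(F)\ge\frac1{|B|}\sum_\chi\frac{\mu_B(\chi)}{|B|}w_F(\chi)\ge\frac1{|B|}\exp\Big(-\frac1{Ld|B|}\sum_{g,h\in F}\phi_B(g-h)\Big).$$
Starting from $F$, delete one element at a time for as long as some deletion multiplies $Z$ by more than $e^{1/(16L)}$. The final set $H$ satisfies (2.2).

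Fix $f\in H$. Write $w=w_H$ and $q=\sum_{h\in H}\gamma_{f-h}$, and let $\bar q$ be the mean of $q$ with respect to the weights $w(\chi)$. As $w_{H\setminus\{f\}}=we^{2q/(Ld)}$, Jensen's inequality yields
$$e^{2\bar q/(Ld)}\le\frac{Z(H\setminus\{f\})}{Z(H)}\le e^{1/(16L)}.$$
Hence $\bar q\le d/32$.

We now turn this bound on the mean into a pointwise bound. For characters $\chi,\psi$ we have
$$\gamma_t(\chi\psi)+\gamma_t(\chi\bar\psi)=2\gamma_t(\chi)+2\gamma_t(\psi)-2\gamma_t(\chi)\gamma_t(\psi).$$
By the inequality of arithmetic and geometric means, it follows that
$$w(\chi\psi)+w(\chi\bar\psi)\ge2w(\chi)w(\psi).$$
Since $\gamma_t(\chi)=|1-\chi(t)|^2/2$, the triangle inequality shows that $q(\chi\psi)$ and $q(\chi\bar\psi)$ are both at least $\max\{0,q(\psi)/2-q(\chi)\}$. Therefore
$$\begin{aligned}2\sum_\chi w(\chi)q(\chi)&=\sum_\chi\big(w(\chi\psi)q(\chi\psi)+w(\chi\bar\psi)q(\chi\bar\psi)\big)\\&\ge2w(\psi)\sum_\chi w(\chi)\Big(\frac{q(\psi)}2-q(\chi)\Big),\end{aligned}$$
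that is, $q(\psi)\le2(1+1/w(\psi))\bar q$.

If $Q_H(\psi)\le Ld$, this gives $q(\psi)\le2(1+e)d/32<d/4$. Otherwise $q(\psi)\le2d<2Q_H(\psi)/L$. So in all cases
$$q(\psi)\le\frac d4+\frac2LQ_H(\psi).$$
Multiplying by $\mu_U(\psi)$ and summing over $\psi$, we obtain (2.3). ∎

*Remark* 2.1. Lemma 2.1 is akin to the bounds on the number of important generators used in sparsifying Cayley graphs [HLMPZ]. Pairing $\chi\psi$ with $\chi\bar\psi$ is a familiar device for Gaussian sums over lattices (cf. [B]).

In the next two results, $A,B$ are nonempty subsets of $G$, the restriction $R$ has degree at most $m$, and
$$F=G\setminus(A+_RB),\qquad d=|F|,\qquad\delta=|G|-|A|-|B|.$$
For $f\in F$ let $U_f=A\cap(f-B)$, and for $H\subseteq F$ let $M(H)=\sum_{f\in H}|U_f|$. Every pair in $A\times B$ with sum in $F$ is forbidden, so $M(F)\le m|B|$. Note also that
$$|\{x\in G:\ x\notin A,\ f-x\notin B\}|=|U_f|+\delta.\tag{2.4}$$

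**Lemma 2.2.** *For $H\subseteq F$ and $M=M(H)$, we have*
$$\sum_{f,h\in H}\phi_{U_f}(h-f)\ge(|H|-m)M\tag{2.5}$$
*and*
$$\sum_{f,g,h\in H}\phi_{U_f}(h-g)\le2m|H|(2M+\delta|H|).\tag{2.6}$$

*Proof.* Let $a\in U_f$ and $b=f-a$. The element $a+h-f=h-b$ lies in $A$ for at most $m$ values of $h\in H$. This proves (2.5).

Call a pair $(x,y)\in G^2$ *outer* if $x\notin A$, $y\notin B$ and $x+y\in H$. By (2.4) there are $E=M+\delta|H|$ outer pairs. The left side of (2.6) counts the quadruples $(a,b,g,h)\in A\times B\times H\times H$ with $a+b\in H$ for which $a+h-g\notin A$ or $b+g-h\notin B$.

Consider the first alternative. At most $Mm|H|$ quadruples have $g-a\in B$. For the others, $(a+h-g,\,g-a)$ is an outer pair. This pair together with $g$ determines $h$ and $a$, and then there are at most $m$ choices of $b$. So the first alternative holds for at most $m|H|(M+E)$ quadruples. The second alternative is symmetric, and (2.6) follows. ∎

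**Theorem 2.1.** *Let $0<\varepsilon\le1/8$, and suppose that*
$$d\ge\delta\qquad\text{and}\qquad d\ge512\,\varepsilon^{-2}m\log(2|B|).$$
*Then $\delta\ge0$, and there is a set $H\subseteq F$ with $|H|\ge(1-\varepsilon)d$ and $M(H)\le\varepsilon d^2$.*

*Proof.* If $\delta\ge0$ and $m|B|\le\varepsilon d^2$, take $H=F$. Otherwise we have $d\delta/|B|\le m/\varepsilon$.

Let $g,h\in F$. Splitting $(g-B)\setminus(h-B)$ into its parts inside and outside $A$, and using (2.4), we get
$$\phi_B(g-h)\le|U_g|+|U_h|+\delta.$$
Hence $\sum_{g,h\in F}\phi_B(g-h)\le2dm|B|+d^2\delta$. Lemma 2.1 with $L=32m/\varepsilon$ now gives a set $H$ with
$$|F\setminus H|\le\frac{512m}\varepsilon\log|B|+32m+\frac{16m}\varepsilon\le\frac{512m}\varepsilon\log(2|B|)\le\varepsilon d.$$
As $m\le d/8$, we have $|H|-m\ge3d/4$. Apply (2.3) with $U=U_f$ and sum over $f\in H$. By Lemma 2.2, with $M=M(H)$,
$$\frac{3d}4M\le\frac d4M+\frac{4md}L(2M+\delta|H|).$$
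This says that $(4-2\varepsilon)M\le\varepsilon\delta|H|$. Thus $\delta\ge0$ and $M\le\varepsilon d^2$. ∎

We turn to $G=\mathbb F_p$. An *interval* is the image of a set of at most $p$ consecutive integers, and a *dilation* is multiplication by a nonzero element. We need four known results.

(a) (Pollard [P]) If $1\le\tau\le\min\{|X|,|Y|\}$ is an integer and $r(t)=|X\cap(t-Y)|$, then
$$\sum_t\min\{\tau,r(t)\}\ge\tau\min\{p,|X|+|Y|-\tau\}.$$

(b) (Grynkiewicz [G], in a weakened form) There is an absolute constant $c>0$ with the following property. Suppose that $X,Y$ are nonempty, $|X+Y|=|X|+|Y|+r<p$, and
$$r+3\le c\min\{|X|,|Y|,p-|X+Y|\}.$$
Then $X$ and $Y$ lie in arithmetic progressions with the same difference, having at most $|X|+r+1$ and $|Y|+r+1$ terms respectively.

(c) (Plünnecke–Ruzsa; see [TV]) If $|X-X|\le K|X|$, then $|X+X+X-X-X|\le K^5|X|$.

(d) (Triangle removal lemma; see [TV]) A graph with $v$ vertices and $o(v^3)$ triangles contains only $o(v^2)$ pairwise edge-disjoint triangles.

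Apply (a) with $X=\mathbb F_p\setminus U$, $Y=-U$ and $\tau=2s$. Then $r=\phi_U$ and $\sum_t\max\{0,2s-\phi_U(t)\}\le4s^2$. Hence, for every positive integer $s$,
$$|\{t:\ \phi_U(t)\le s\}|\le4s\qquad\text{if }2s\le|U|\le p-2s.\tag{2.9}$$

From now on, asymptotic notation refers to a sequence of configurations, and assertions are meant to hold far enough along the sequence. Counting representations in the sum of two intervals gives the following observation.

$(*)$ Suppose that $k\to\infty$, that $X$ and $Y$ have at least $k$ elements and differ from intervals in $o(k)$ elements, and that $0\le t=o(k)$. Then there is an interval of $\min\{p,|X|+|Y|-o(k)\}$ elements, each of which has more than $t$ representations in $X+Y$.

Let $T(X,Y,Z)$ be the number of *solutions* $(x,y,z)\in X\times Y\times Z$ of $x+y+z=0$. In the next theorem all errors are measured against the smallest of the three sets.

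**Theorem 2.2.** *Let $X,Y,Z\subseteq\mathbb F_p$ with $k=\min\{|X|,|Y|,|Z|\}\to\infty$. Suppose that*
$$|X|+|Y|+|Z|\ge p-o(k)\qquad\text{and}\qquad T(X,Y,Z)=o(k^2).$$
*Then $|X|+|Y|+|Z|=p+o(k)$, and after a common dilation each of $X,Y,Z$ differs from an interval in $o(k)$ elements.*

*Proof.* Assume that $k=|Z|\le|X|\le|Y|$. Call an element of $X$, $Y$ or $Z$ *heavy* if it is the corresponding coordinate of more than $k/10$ solutions. There are $o(k)$ heavy elements. A solution with no heavy coordinate is *light*. Let $Z'$ be the set of elements of $Z$ that are not heavy, and put $W=Z'-Z'$.

We first show that $|W|=O(k)$. Let $D=\mathbb F_p\setminus(-Y)$, so that $|D|\le|X|+k+o(k)$. For $z\in Z'$, the set $D-z$ contains all but at most $k/10$ elements of $X$. Hence each $t\in W$ satisfies
$$|D\cap(D+t)|\ge|X|-k/5\qquad\text{and}\qquad\phi_D(t)\le2k.$$
If $|X|\le5k$, then $(4k/5)|W|\le|D|^2\le49k^2$. Otherwise $4k\le|D|\le p-4k$, and (2.9) gives $|W|\le8k$.

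Next we locate the light solutions. Call a triple $(x',y',z')$ with sum zero *outer* if $x'\notin X$, $y'\notin Y$ and $z'\in Z$. The number of outer triples is
$$T(X,Y,Z)+k(p-|X|-|Y|)\le(1+o(1))k^2.$$
Fix a light solution $(x,y,z)$. Each of the three conditions
$$-x-g\in Y,\qquad-y-h\in X,\qquad(x+g-h,\ y+h-g)\in X\times Y$$
holds for at most $k^2/10$ pairs $(g,h)\in Z'\times Z'$. For every other pair, at least one of
$$(x+g-h,\ -x-g,\ h),\qquad(x+z-h,\ y+h-g,\ g)$$
is outer. A triple of either form determines $(g,h)$, so at least $k^2/3$ outer triples have their first coordinate in $x+W$. Thus no four of these sets $x+W$ are pairwise disjoint. Taking a maximal disjoint family, we find a set $X_0$ with $|X_0|\le3$ such that every light solution has $x\in X_0+W-W$.

We now use the graph construction of [KSV]. Take three vertex classes
$$V_1=Z',\qquad V_2=Z'+X_0+W-W,\qquad V_3=W.$$
By (c), each has $O(k)$ elements. Join $v_1v_2$ if $v_2-v_1\in X$, join $v_2v_3$ if $v_3-v_2\in Y$, and join $v_3v_1$ if $v_1-v_3\in Z$. This graph has at most $k\,T(X,Y,Z)=o(k^3)$ triangles.

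Choose a maximal family of light solutions no two of which agree in any coordinate. The triangles $(v,v+x,v-z)$, with $v\in Z'$ and $(x,y,z)$ in the family, are edge-disjoint. By (d), the family has $o(k)$ members. Deleting their coordinates and all heavy elements leaves sets $X^*,Y^*,Z^*$ with no solution.

Since $X^*+Y^*$ misses $-Z^*$, the Cauchy–Davenport theorem gives $|X|+|Y|+|Z|\le p+o(k)$. Also $|X^*+Y^*|\le p-|Z^*|\le|X^*|+|Y^*|+o(k)$. By (b), after a dilation $X^*$ and $Y^*$ differ from intervals in $o(k)$ elements. Finally, $(*)$ shows that $Z^*$ lies in an interval of $p-|X|-|Y|+o(k)=k+o(k)$ elements. ∎

## 3. Proofs of Theorems 1.1–1.4

Elements of different sets $A_i$ are *compatible* if they do not form a forbidden pair. A tuple is *admissible* if its entries are pairwise compatible.

**Lemma 3.1.** *Let $A_1,\ldots,A_n\subseteq\mathbb F_p$ each have more than $m(n-1)$ elements, and let the restrictions between them have degree at most $m$. Suppose that, after a common dilation, they are represented by sets of integers whose diameters add up to less than $p$. Then the admissible tuples have at least*
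$$\sum_{i=1}^n|A_i|-mn(n-1)-n+1$$
*distinct sums. Such a dilation exists if $p>(2n)^{|A_1|+\cdots+|A_n|}$.*

*Proof.* Distinct integer sums remain distinct modulo $p$, so we may work in $\mathbb Z$. For $i=n,\ldots,1$, let $b_i$ be the least element of $A_i$ compatible with $b_{i+1},\ldots,b_n$. For $i=1,\ldots,n$, let $X_i$ be the set of elements of $A_i$ compatible with $c_1,\ldots,c_{i-1},b_{i+1},\ldots,b_n$, and put $c_i=\max X_i$. Then $|X_i|\ge|A_i|-m(n-1)>0$ and $X_i\subseteq[b_i,c_i]$.

Put $s_i=c_1+\cdots+c_i+b_{i+1}+\cdots+b_n$. The tuples $(c_1,\ldots,c_{i-1},x,b_{i+1},\ldots,b_n)$ with $x\in X_i$ are admissible, and they give $|X_i|$ sums in $[s_{i-1},s_i]$. Altogether we get at least $\sum_i|X_i|-(n-1)$ sums.

If $p>(2n)^{|A_1|+\cdots+|A_n|}$, the pigeonhole principle provides a dilation that maps every $A_i$ into $(-p/(2n),p/(2n))$. ∎

*Proof of Theorem 1.1.* Use the notation $F,d,\delta$ of Section 2, and put $S=A+_RB$. A single element of $B$ gives $|S|\ge|A|-m$. Hence any counterexample has $|B|>m+1$. It also has $\delta<d$, and it does not satisfy the diameter hypothesis of Lemma 3.1.

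Suppose first that no $C_0$ has the stated property. Then there is a sequence of counterexamples with
$$\frac{|B|}m\to\infty\qquad\text{and}\qquad\frac d{m\log(2|B|)}\to\infty.$$
If $d\ge|B|$, take $H=F$. Otherwise take $H$ from Theorem 2.1, with $\varepsilon=(512m\log(2|B|)/d)^{1/2}\to0$. Put $k=\min\{|B|,|H|\}$. In both cases
$$m=o(k),\qquad|H|=d-o(k),\qquad T(A,B,-H)=M(H)=o(k^2).$$
By Theorem 2.2, after a dilation each of $A,B,H$ differs from an interval in $o(k)$ elements.

No element of $A$ has more than $m$ representations in $H-B$. So by $(*)$, the whole of $A$ lies in an interval of $p-|B|-|H|+o(k)$ elements. Likewise $B$ lies in an interval of $p-|A|-|H|+o(k)$ elements. These two numbers add up to
$$p+\delta-2d+o(k)\le p-d+o(d)<p,$$
contrary to Lemma 3.1. Thus $C_0$ exists.

It remains to exclude a sequence of counterexamples in which $m$ and $K=|B|\ge2$ are fixed and $d\to\infty$. Here $p-|A|\ge d-m\to\infty$. By the last assertion of Lemma 3.1, also $|A|\to\infty$. For $b\in B$, at most $m$ elements of $A+b$ lie outside $S$. Hence
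$$\phi_A(b-b')\le2m+|S|-|A|<K\qquad(b,b'\in B).$$
After a common dilation and a translation of $B$, we may assume that $0,1\in B$.

Let $b\in B$. We have $\phi_A(i+jb)\le16K^2$ for $0\le i,j\le8K$. By (2.9), these elements $i+jb$ take at most $64K^2<(8K+1)^2$ values. So $jb=i$ in $\mathbb F_p$ for some integers $i,j$ with $|i|\le8K$ and $1\le j\le8K$.

Dilate by $(8K)!$ and then divide by a greatest common divisor. Now $B$ is represented by a set of bounded integers that contains $0$ and has greatest common divisor $1$. By subadditivity $\phi_A(1)=O(1)$, so the complement of $A$ is a union of $O(1)$ intervals. The length of the longest one tends to infinity, while $B$ has bounded diameter. This again contradicts Lemma 3.1. ∎

*Proof of Theorem 1.2.* Let $s\ge0$ be an integer and $N=3^s$. Define
$$P=N\mathbb Z\ \cup\bigcup_{0\le v<s}(3^v+3^{v+1}\mathbb Z).$$
This set consists of $(N+1)/2$ residue classes modulo $N$. Let $F$ be the set of the $m(s+1)$ integers in $[0,mN)$ that are congruent modulo $N$ to $0$ or to some $2\cdot3^v$ with $0\le v<s$.

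For $x\not\equiv0\pmod N$, membership in $P$ means that the lowest nonzero ternary digit of $x\bmod N$ is $1$. Let $x,y\in P$. If they lie in different members of the union defining $P$, then $x+y\in P\setminus N\mathbb Z$, and so $x+y\notin F$. If both lie in $3^v+3^{v+1}\mathbb Z$, then $x+y\in F$ forces $x+y\equiv2\cdot3^v\pmod N$. If both lie in $N\mathbb Z$, then $x+y\equiv0\pmod N$. Therefore each $x\in P$ has at most $m$ partners $y\in P$ with $x+y\in F$.

Take a positive integer $q$ with $(q+m)N\le p$. Let $B$ be the image of $P\cap[0,qN)$ in $\mathbb F_p$, and let $A$ be the complement of the image of $(\mathbb Z\setminus P)\cap(-qN,mN]$. Then
$$|B|=\frac{q(N+1)}2,\qquad|A|=p-\frac{(q+m)(N-1)}2.$$
Forbid all pairs in $A\times B$ whose sum lies in the image of $F$. If $a+b\equiv f\pmod p$ is such a sum, then $f-b$ is the unique representative of $a$ in $(-qN,mN]$, and so it belongs to $P$. Hence this restriction has degree at most $m$, and at least $m(s+1)$ sums are missing.

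With $m=1$, $s=3$ and $q=13$, we get $|B|=182$ and $|A|=p-182$ for every $p\ge379$. This proves the second assertion.

For the first assertion, choose the largest $s$ with $mN(N+1)\le l$. Then $s+1>\log_9(l/(2m))$. With $q=\lceil2l/(N+1)\rceil$ we have
$$(q+m)N<2l-\frac{2l}{N+1}+(m+1)N\le2l\le p.$$
Thus $|B|\ge l$ and $|A|>p-l$. Pass to subsets of the required sizes. ∎

*Proof of Theorem 1.3.* We use induction on $n$. Implied constants may depend on $m$ and $n$. Let $S$ be the sumset in (1.2), let $F=\mathbb F_p\setminus S$, and put $d=|F|$. If the theorem fails, there is a sequence of counterexamples with $d\to\infty$. They satisfy $k>m(n-1)$ and $|S|<nk$, so $d>p-nk$. By Lemma 3.1, $k\to\infty$.

*Step 1. The sets are close to intervals.* Let $S'$ be the restricted sumset of $A_3,\ldots,A_n$. Then
$$|S'|\ge\min\{(n-2)k,p\}-O(\log k).$$
This is trivial for $n=3$, and it follows from Theorem 1.1 for $n=4$ and from the induction hypothesis for $n\ge5$. Put $Z=S'-F$. By the Cauchy–Davenport theorem, $|Z|\ge\max\{k,p-2k\}-o(k)$.

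We claim that $T(A_1,A_2,Z)=O(k)$. Fix an admissible tuple $(a_3,\ldots,a_n)$. All but $O(k)$ pairs $(a_1,a_2)$ extend it to an admissible $n$-tuple, and the pairs that do so have fewer than $nk$ distinct sums. Suppose that one of these sums is $-z$ with $z\in Z$. Write $z=a_3'+\cdots+a_n'-f$, where $f\in F$ and $(a_3',\ldots,a_n')$ is admissible. In any compatible pair with sum $-z$, one entry must be incompatible with some $a_i'$. There are only $O(1)$ such pairs, and the claim follows.

By Theorem 2.2, $p\ge3k-o(k)$, and $A_1,A_2$ differ in $o(k)$ elements from progressions with a common difference. The same holds for each pair $A_1,A_j$.

The difference is determined by $A_1$ up to sign. Indeed, suppose that an interval $I$ of $k$ elements differs in $o(k)$ elements from a progression with difference $u$. Let $v_j$ be the representative of $ju$ of least absolute value. For $0\le j\le k/2$ we have
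$$\min\{|v_j|,k\}=\phi_I(ju)\le j+o(k),$$
so $|v_j|\le0.6k$. In this range $v_j-v_{j-1}-v_1$ is a multiple of $p$ of absolute value at most $1.8k<p$. Hence $v_j=jv_1$, and taking $j=\lfloor k/2\rfloor$ gives $u=\pm1$.

After a common dilation and separate translations, we may therefore assume that every $A_i$ differs from $\{0,\ldots,k-1\}$ in $o(k)$ elements.

*Step 2. There are no distant elements.* Fix a small $\eta>0$. For $r\in\{n-1,n\}$, each integer $t\in[\eta k,(r-\eta)k]$ has at least $c_\eta k^{r-1}$ representations as a sum of $r$ integers in $[0,k)$, where $c_\eta>0$. Only $o(k^{r-1})$ of these have an entry outside the corresponding set $A_i$.

For $r=n\ge3$, only $O(k^{n-2})$ representations of $t$ contain a forbidden pair. Hence $t\in S$. Since $\eta$ is arbitrary and $F$ is nonempty, $nk\le p+o(k)$, and $F$ is represented by integers in an interval
$$J=[nk-\rho,\ p+\rho],\qquad0\le\rho=o(k).$$
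As $d>p-nk$, these representatives fill all but $o(k)$ places of $J$.

Now fix $a\in A_i$ and take $r=n-1$, using the other $n-1$ sets. Among all their tuples, $O(k^{n-2})$ contain a forbidden pair or an entry incompatible with $a$. So $a+t\in S$ for all but $O_\eta(1)$ integers $t\in[\eta k,(n-1-\eta)k]$.

Suppose that $a$ has a representative in $[(1+3\eta)k,\ p-3\eta k]$. Then the interval $[a+\eta k,\ a+(n-1-\eta)k]$ either contains $J$ or meets it in at least $\eta k$ integers. In either case the number of its elements representing members of $F$ tends to infinity, which is a contradiction. Thus we may regard each $A_i$ as a set of integers in $[-o(k),k+o(k)]$.

*Step 3. The ends of the intervals.* By Lemma 3.1, the diameters of the $A_i$ add up to at least $p$. Hence $p=nk+o(k)$, and we may regard $F$ as a set of integers of absolute value $o(k)$.

Let $l_i$ and $u_i$ be the $mn$-th smallest and the $mn$-th largest element of $A_i$, and put
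$$w_i^-=l_i-\min A_i,\qquad w_i^+=\max A_i-u_i.$$
Among the integers of $[l_i,u_i]\setminus A_i$, let $h_i^-$ be the number below $k/2$ and $h_i^+$ the number of the others. Put $h=\sum_i(h_i^-+h_i^+)$, so that $\sum_i(u_i-l_i)=nk+h+O(1)$.

Let $f'$ be the $10m$-th largest and $f''$ the $10m$-th smallest element of $F$, and define
$$\sigma^-=f'-\sum_il_i,\qquad\sigma^+=\sum_iu_i-p-f''.$$
Since $f'-f''\ge d-20m$,
$$\sigma^-+\sigma^+\ge h+(nk+d-p)-O(1).\tag{3.1}$$

We claim that, for distinct indices $i,j,r$ and either sign,
$$h_i^\pm+h_j^\pm\ge\frac9{10}(\sigma^\pm+w_r^\pm)-O(1).\tag{3.2}$$
By reflection it suffices to treat the minus sign. We may assume that $\tau=\sigma^-+w_r^-\ge0$, and we note that $\tau=o(k)$. Starting with $a_r=\min A_r$, choose greedily an admissible tuple $(a_v)_{v\ne i,j}$ with $a_v\le l_v$ for all $v$. For each of the $10m$ largest $f\in F$ and each integer $x\in[l_i,l_i+\tau]$, put
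$$y=f-x-\sum_{v\ne i,j}a_v.$$
Then $l_j\le y\le o(k)$. Since $f\notin S$, at least one of the following holds:

1. $x\notin A_i$ or $y\notin A_j$;
2. $x$ or $y$ is incompatible with some $a_v$;
3. $x$ and $y$ are incompatible with each other.

For each $f$, the first two cases account for at most $h_i^-+h_j^-+O(1)$ values of $x$. For each $x$, the third accounts for at most $m$ values of $f$. Hence
$$10m(\tau+1)\le10m\big(h_i^-+h_j^-+O(1)\big)+m(\tau+1),$$
which proves (3.2).

Adding (3.2) over the three pairs in $\{1,2,3\}$ and over both signs, we get
$$h\ge\frac{27}{20}(\sigma^-+\sigma^+)-O(1).$$
Together with (3.1) and $nk+d-p>0$, this shows that $h=O(1)$ and $nk+d-p=O(1)$. Moreover $\sigma^-+\sigma^+\ge-O(1)$ by (3.1), so (3.2) gives $w_r^-+w_r^+=O(1)$ for every $r$. The diameters of the $A_i$ therefore add up to $nk+O(1)=p-d+O(1)<p$. This contradicts Lemma 3.1. ∎

*Proof of Theorem 1.4.* Here $\delta<0$, so Theorem 2.1 with $\varepsilon=1/8$ shows that $d<2^{15}m\log(2|B|)$. ∎
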